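\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dg}{^\circ}

\title{A Short Proof that Five Points Pierce\\ Pairwise Intersecting Geodesic Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abu-Affash, Carmi, and Maman proved that any finite family of pairwise intersecting geodesic disks in a simple polygon can be pierced by five points. We give a short, self-contained proof. It uses only basic properties of shortest paths, and it chooses the five points from four explicit configurations.
\end{abstract}

\section{Introduction}

Pairwise intersecting disks in the plane need not have a common point, but Danzer~\cite{Danzer86} and Stach\'o~\cite{Stacho81} showed that four points always pierce them. Five points are much easier to obtain, and short proofs were given by Har-Peled et al.~\cite{HarPeled21} and by Carmi, Katz, and Morin~\cite{Carmi23}. The latter take the smallest disk that meets the whole family, and use its center together with four points placed in a cross around it.

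Inside a simple polygon $P$, the natural distance is the length of a shortest path, and the closed balls of this metric are called \emph{geodesic disks}. For pairwise intersecting geodesic disks, Bose, Carmi, and Shermer~\cite{Bose21} obtained a bound of 14 points, and Biniaz, Bose, and Shermer~\cite{Biniaz23} showed that three suffice when the radii are equal. Abu-Affash, Carmi, and Maman~\cite{AbuAffash23} lowered the general bound to five.

\begin{theorem}[\cite{AbuAffash23}]\label{thm:main}
Let $\D$ be a finite family of pairwise intersecting geodesic disks in a simple polygon $P$. Then there is a set of at most five points of $P$ that meets every disk of $\D$.
\end{theorem}

The difficulty is that the boundary of $P$ may obstruct the cross. The proof in~\cite{AbuAffash23} repairs the cross by moving its points to positions found by sweeping lines. It then checks the moved points quadrant by quadrant, in a long case analysis that includes numerical estimates on seven intervals.

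We discard the cross when it is obstructed. The disks that miss its center fall into three classes, according to the way they pass around the center to meet three fixed disks. A single lemma (Lemma~\ref{lem:point}) pierces any class that is not too wide by one point, whatever the shape of $P$. An obstruction helps with the wide classes, since it stands in the way of intersections that must take place (Lemmas~\ref{lem:side} and~\ref{lem:corner}).

The normalization in Lemma~\ref{lem:setup} and the triangles of Corollary~\ref{cor:flat} come from~\cite{Bose21}, and the former has its Euclidean counterpart in~\cite{Carmi23}. The unobstructed case (Section~\ref{sec:free}) is the five-point construction of~\cite{Carmi23}, essentially as adapted in~\cite{AbuAffash23}. Piercing points on the line $y=1$ also appear in both of these papers. We include proofs of the borrowed steps.

\section{The Setup and Preliminaries}

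We write $\Pi(p,q)$ for the shortest path in $P$ between $p$ and $q$, and $|\Pi(p,q)|$ for its length. Euclidean distance and norm are written $|pq|$ and $|p|$, and the coordinates of $p$ are $x(p)$ and $y(p)$. For a geodesic disk $D$ with center $c$ and radius $r$, put
\[
 h_D(p)=|\Pi(c,p)|-r,
\]
so that $D=\{p\in P: h_D(p)\le 0\}$. If the segment $\overline{pq}$ lies in $P$, then $h_D(q)\le h_D(p)+|pq|$. We use the following standard facts.

\begin{itemize}
\item[(F1)] Shortest paths are unique and bend only at vertices of $P$. A locally shortest path is shortest.
\item[(F2)] The function $h_D$ is convex along every shortest path~\cite{Pollack89}. In particular, $\Pi(p,q)\subseteq D$ whenever $p,q\in D$.
\item[(F3)] Let $o$ be an interior point of $P$. The points visible from $o$ form a closed set. The direction of the first edge of $\Pi(o,p)$ is continuous in $p\ne o$, and it is locally constant at the points that are not visible from $o$.
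\item[(F4)] If $p$ and $q$ are visible from $o$, then $\Pi(p,q)$ is a convex chain in the Euclidean triangle $opq$, and all of it is visible from $o$.
\end{itemize}

Let $c^*$ minimize $f=\max_{D\in\D}h_D$ over $P$. If $f(c^*)\le 0$, then $c^*$ pierces $\D$. So we translate and scale, and assume from now on that $c^*=(0,0)$ and $f(c^*)=1$. The \emph{direction} of a point $p\in P\setminus\{c^*\}$ is the unit vector along the first edge of $\Pi(c^*,p)$. The direction of a disk that misses $c^*$ is that of its center. We identify directions with their polar angles.

\begin{lemma}\label{lem:setup}
The point $c^*$ is interior to $P$. There are disks $D_1,D_2,D_3\in\D$ with $h_{D_i}(c^*)=1$ whose directions $u_1,u_2,u_3$ cut the circle into three arcs, each shorter than $180\dg$.
\end{lemma}
\begin{proof}
Call $D$ \emph{tight} if $h_D(c^*)=1$. The directions of two tight disks form an angle of less than $180\dg$ inside $P$. Otherwise, by (F1), the shortest path between their centers would pass through $c^*$, and its length would exceed the sum of their radii by 2.

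No single angle of less than $180\dg$ inside $P$ contains all the tight directions, since a small step along its bisector would decrease $f$. If $c^*$ were on the boundary, the two extreme tight directions would bound such an angle. Hence $c^*$ is interior, and the origin lies in the convex hull of the tight directions. By Carath\'eodory's theorem it lies in the convex hull of three of them, and no two of these are opposite.
\end{proof}

Let $c_i$ be the center of $D_i$, and let $\theta_{ij}$ be the angle between $u_i$ and $u_j$. Choose the labels so that $\theta_{23}$ is the smallest of the three angles. Then $\theta_{23}\le120\dg$ and $\theta_{12},\theta_{13}>90\dg$. Let $Q_1,\dots,Q_4$ be the closed quadrants in the usual order. After a rotation, and possibly a reflection,
\[
 u_1=(0,-1),\qquad u_2\in\operatorname{int}Q_1,\qquad u_3\in\operatorname{int}Q_2 .
\]
These assumptions are preserved if we reflect in the $y$-axis and exchange the indices 2 and 3. Thus every statement below has a \emph{mirror image}.

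A point $p$ of the plane is \emph{visible} if $\overline{c^*p}\subseteq P$. Let $D$ be a disk with direction $u$. The gradient of $h_D$ at $c^*$ is $-u$, so (F2) gives
\begin{equation}\label{eq:tangent}
 h_D(p)\ \ge\ h_D(c^*)-\ip{p}{u}\qquad\text{for every visible } p .
\end{equation}
We write $[u,v]$ for the shorter closed arc between two directions $u$ and $v$.

\begin{lemma}\label{lem:sweep}
Let $D\in\D$ miss $c^*$ and have center $c$ and direction $u\ne u_i$. Then $u\ne-u_i$. For each $e\in[u,u_i]$, the path $\Pi(c,c_i)$ contains a visible point $p_e$ with direction $e$, and
\begin{equation}\label{eq:depth}
 h_D(p_e)\ \le\ \ip{p_e}{u_i}-1 .
\end{equation}
These points occur along the path in the order of their directions. For $e\neq u$, the point $p_e$ is the first point of the path with direction $e$.
\end{lemma}
\begin{proof}
Since $D$ meets $D_i$, we have $h_D+h_{D_i}\le0$ on $\Pi(c,c_i)$. In particular, the path avoids $c^*$. By~\eqref{eq:tangent}, each visible point $p$ of the path satisfies both $h_D(p)\le\ip{p}{u_i}-1$ and $\ip{p}{u+u_i}>0$.

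By (F3), the direction changes continuously from $u$ to $u_i$ along the path, and each value $e\ne u$ that it takes is first taken at a visible point $p_e$. All these values therefore satisfy $\ip{e}{u+u_i}>0$. Hence $u\ne-u_i$, and the direction never reaches the midpoint of the longer arc between $u$ and $u_i$. So it reaches all the values in $[u,u_i]$, in order. Finally, let $p_u$ be the limit of $p_e$ as $e\to u$.
\end{proof}

\begin{corollary}\label{cor:flat}
Let $i\ne j$. Every point $p$ of the cone spanned by $u_i$ and $u_j$ with $\ip{p}{u_i+u_j}\le2$ is visible. In particular, the unit disk around $c^*$ lies in $P$.
\end{corollary}
\begin{proof}
For $D=D_j$, inequalities~\eqref{eq:tangent} and~\eqref{eq:depth} give $\ip{p_e}{u_i+u_j}\ge2$ for all $e\in[u_j,u_i]$.
\end{proof}

\begin{observation}\label{obs:convex}
Let $D\in\D$ miss $c^*$ and have direction $u$. Suppose that $D$ contains visible points $w$ and $\lambda q$, where $\lambda\ge1$ and $q/|q|\in[u,w/|w|]$. If $\ip{q}{n}\ge1\ge\ip{w}{n}$ for some unit vector $n$, then $q\in D$.
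\end{observation}
\begin{proof}
The unit disk lies in $P$ and $h_D(c^*)\le1$, so $w'=h_D(c^*)\,u$ is a visible point of $D$ with $\ip{w'}{n}\le1$. By (F2) and (F4), the path $\Pi(w',w)$ lies in $D$ and in the triangle $c^*w'w$, where $\ip{\cdot}{n}\le 1$. It therefore meets the ray through $q$ at a point $\mu q$ with $\mu\le1$. Now $q$ lies on the segment between the points $\mu q$ and $\lambda q$ of $D$.
\end{proof}

For a point $q$ of the plane, let $\hat q\in P$ be the visible point of $\overline{c^*q}$ farthest from $c^*$. The next lemma is our main tool.

\begin{lemma}\label{lem:point}
Let $D\in\D$ miss $c^*$ and have direction $u$. If $q/|q|\in[u,u_i]$, $|q|\le3$, and $\ip{q}{u_i}\le-1$, then $\hat q\in D$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sweep} gives a visible point $\lambda q$ with $\lambda>0$ and $h_D(\lambda q)\le-1-\lambda$.

Suppose that $\lambda\le1$. From $0<h_D(c^*)\le-1-\lambda+3\lambda$ we get $\lambda>1/2$. Since $\hat q$ lies between $\lambda q$ and $q$, it follows that $h_D(\hat q)\le-1-\lambda+3(1-\lambda)<0$.

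Suppose that $\lambda>1$, so that $\hat q=q$. Let $e$ be the direction in $[u,u_i]$ perpendicular to $u_i$; it comes after $q/|q|$ on this arc. Then $p_e\in D$ by~\eqref{eq:depth}, and Observation~\ref{obs:convex} applies with $w=p_e$ and $n=-u_i$.
\end{proof}

The vectors $-u_1,-u_2,-u_3$ cut the circle into three open arcs, each containing one $u_k$. Let $\D_k$ be the \emph{class} of disks of $\D$ that miss $c^*$ and have their direction in the arc containing $u_k$. By Lemma~\ref{lem:sweep}, every disk that misses $c^*$ belongs to a class. The class $\D_1$ is at the bottom, $\D_2$ is on the right, and $\D_3$ is on the left; the last two are separated by the direction $90\dg$.

Let $\{i,j,k\}=\{1,2,3\}$. If a disk of $\D_k$ has direction $u$, then $[u,u_i]\cup[u,u_j]$ is the whole longer arc between $u_i$ and $u_j$. The point
\[
 m_k=-3\,\frac{u_i+u_j}{|u_i+u_j|}
\]
lies on the ray through the midpoint of this arc, and $\ip{m_k}{u_i}=\ip{m_k}{u_j}=-3\cos(\theta_{ij}/2)$. As $\cos70\dg>1/3$, Lemma~\ref{lem:point} yields the following.

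\begin{corollary}\label{cor:narrow}
If $\theta_{ij}\le140\dg$, then $\hat m_k$ pierces $\D_k$. In particular, $\hat m_1$ always pierces $\D_1$.
\end{corollary}

To treat wider classes, let
\[
 g_1=(2,0),\qquad g_2=(0,2),\qquad g_3=(-2,0),\qquad g_4=(0,-2).
\]
The points $g_1$ and $g_3$ are visible, by Corollary~\ref{cor:flat}. Let $a_1=(2\sqrt2,1)$, and let $K_1$ be the convex kite with vertices $c^*$, $g_1$, $(3,3)$, $g_2$. For $k=2,3,4$, let $a_k$ and $K_k$ be their images in $Q_k$ under reflections in the axes. A set is \emph{free} if it is contained in $P$, and \emph{blocked} otherwise. A disk with direction $u$ is \emph{upper} if $y(u)\ge0$, and \emph{lower} otherwise.

\begin{lemma}\label{lem:side}
Let $D\in\D_2$ have center $c$, and suppose that $g_1\notin D$.
\begin{enumerate}
\item[(i)] $|\Pi(c^*,c)|>5/2$.
\item[(ii)] If $D$ is upper, then $K_4$ is free. If $D$ is lower, then $K_1$ is free.
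\item[(iii)] If $D$ is upper, then $\hat a_1\in D$. If $D$ is lower, then $\hat a_4\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ and $u$ be the radius and the direction of $D$. Apply Lemma~\ref{lem:sweep} with $i=1$ if $D$ is upper, and with $i=3$ if $D$ is lower. The path $\Pi(c,c_i)$ has a visible point $p=(t,0)$ with $t>0$ and $h_D(p)\le-1$. Since $D$ misses both $c^*$ and $g_1$, we have $t>3$. Convexity gives $0<h_D(g_1)\le(1-\frac2t)+\frac2t\,h_D(p)$, that is,
\[
 h_D(p)>1-t/2 .
\]

(i) The two bounds on $h_D(p)$ give $t>4$. Now $|\Pi(c^*,c)|>r\ge1+|\Pi(c,p)|\ge1+t-|\Pi(c^*,c)|$, and the claim follows.

(ii) Let $e$ be a direction in the quadrant of the kite in question, and write $p_e=(x,\pm y)$ with $x,y\ge0$. By~\eqref{eq:depth}, $h_D(p_e)\le y-1$. The path reaches $p$ no later than $p_e$, so
\[
 h_D(p_e)\ \ge\ h_D(p)+\sqrt{(t-x)^2+y^2}\ >\ 1-\frac t2+\frac{t-x}{2}+\frac{\sqrt3}{2}\,y .
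\]
Together these give $\frac12x+(1-\frac{\sqrt3}{2})y>2$, which is false on the square $[0,3]^2$. So in every direction of the quadrant there is a visible point beyond the kite, and the kite is free.

(iii) Note that $|a_1|=|a_4|=3$, $\ip{a_1}{u_1}=-1$, and $\ip{a_4}{u_3}\le-|x(u_3)|-|y(u_3)|\le-1$. If $|y(u)|\ge1/3$, the claim is therefore an instance of Lemma~\ref{lem:point}. We show that $|y(u)|<1/3$ is impossible.

Let $W$ be the sector of points $q$ with $x(q)\ge0$, $|q|\le3/2$, and $|y(q)|\le|q|/3$. On $W$ we have $\ip{q}{u_2}\le3/2$ and $\ip{q}{u_1},\ip{q}{u_3}\le1/2$, so $W$ is free by Corollary~\ref{cor:flat}. If $|y(u)|<1/3$, then $\Pi(c^*,c)$ runs straight through $W$ to a point $z$ that either has norm $3/2$ or equals $c$. In both cases $h_D(z)\le-1/2$, because $h_D(c^*)\le1$ and $r\ge1$. As $|y(z)|\le1/2$, the disk $D$ contains $(x(z),0)$. But $g_1$ lies between this point and $p$, so $g_1\in D$, a contradiction.
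\end{proof}

Let $s=(-1,1)$, let $T_2\subset K_2$ be the triangle with vertices $c^*$, $(-1,0)$, $s$, and let $T_1\subset K_1$ be its mirror image.

\begin{observation}\label{obs:triangles}
At least one of $T_1$ and $T_2$ is free.
\end{observation}
\begin{proof}
We use Corollary~\ref{cor:flat}; all points of the two triangles have norm less than 2. If the angle of $u_2$ is at least $45\dg$, then $T_1$ lies in the cone of $u_1,u_2$, and $\ip{\cdot}{u_1}\le0$ on $T_1$. So $T_1$ is free. Otherwise $\ip{\cdot}{u_1}\le 0$ and $\ip{\cdot}{u_2}\le0$ on $T_2$, so $T_2$ is free.
\end{proof}

\begin{lemma}\label{lem:corner}
If $K_1$ is blocked and $T_2$ is free, then $s$ pierces $\D_3$.
\end{lemma}
\begin{proof}
The convex functions $|q|-x(q)$ and $|q|-y(q)$ are at most 2 at the vertices of $K_1$, and hence on all of $K_1$. Choose a point $v\in K_1$ that is not visible. Since $\ip{v}{u_1+u_2}\le|v|-y(v)\le2$, Corollary~\ref{cor:flat} shows that $v$ is outside the cone of $u_1,u_2$. Thus $v/|v|$ lies between $u_2$ and $90\dg$.

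Let $D\in\D_3$ have center $c$, radius $r$, and direction $u$. If $u\in[90\dg,135\dg]$, then $s\in D$ by Lemma~\ref{lem:point} with $i=1$. Otherwise the arc from $u$ to $u_2$ passes through $135\dg$ and then through $v/|v|$. Let $p=\lambda s$ and $p'$ be the corresponding points of $\Pi(c,c_2)$ given by Lemma~\ref{lem:sweep}.

\medskip\noindent
\textbf{Case 1:} $\lambda\ge1$. Since $p'$ is visible and $v$ is not, $p'\in\overline{c^*v}\subset K_1$. By~\eqref{eq:depth},
\[
 h_D(p')\le|p'|-1\le1+x(p') .
\]
As $x(p)\le-1$ and $x(p')\ge0$, the subpath $\Pi(p,p')$ has a point $w$ with $x(w)=-1$. By (F4), $w$ is visible and lies in the triangle $c^*pp'$. The function $h_D$ grows at unit rate along $\Pi(c,c_2)$, so
\[
 h_D(p)\le h_D(w)\le h_D(p')-|wp'|\le0 .
\]
Observation~\ref{obs:convex}, with $n=(-1,0)$, gives $s\in D$.

\medskip\noindent
\textbf{Case 2:} $\lambda<1$. Recall that $p$ is the first point of the path with direction $135\dg$. As $e$ decreases to $135\dg$, the points $p_e$ therefore converge to $p$, and eventually they lie in $T_2$. So the first point $z$ of the path in $T_2$ comes strictly before $p$, and it is not on the side $\overline{c^*s}$. Hence $z=c$, or $z$ lies on one of the other two sides. By~\eqref{eq:tangent},
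\[
 h_D(z)\le-h_{D_2}(z)\le\ip{z}{u_2}-1\le y(z)-1 .
\]
If $z$ were on the horizontal side, this would give $c^*\in D$. If $z=c$, then $r\ge h_{D_1}(c)\ge1+y(c)\ge|c|$, and again $c^*\in D$. So $z$ is on the vertical side. There $|zs|=1-y(z)$, and hence $s\in D$.
\end{proof}

\section{The Algorithm}

We now choose the piercing set $S$. Suppose that $K_1$ or $K_2$ is blocked. Passing to the mirror image if necessary, we may then assume that $K_1$ is blocked and $T_2$ is free. This is clear if both triangles are free. If one triangle is blocked, then so is the kite containing it, and the other triangle is free by Observation~\ref{obs:triangles}. Likewise, if $K_3$ or $K_4$ is blocked, we may assume that $K_4$ is.

Thus, up to reflection, some row of the following table applies, and we take $S$ from any such row. Here $b$ is the point of norm 2 with polar angle $-70\dg$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
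\begin{tabular}{lll}
\hline
Case & Condition & Piercing set $S$\\
\hline
(i) & all four kites are free & $\{c^*,\ g_1,\ g_2,\ g_3,\ g_4\}$\\
(ii) & $K_1$ is blocked and $T_2$ is free & $\{c^*,\ \hat m_1,\ g_1,\ \hat a_1,\ s\}$\\
(iii) & $K_4$ is blocked and $\theta_{12}\le140\dg$ & $\{c^*,\ \hat m_1,\ g_1,\ \hat a_4,\ \hat m_3\}$\\
(iv) & $K_4$ is blocked and $\theta_{12}>140\dg$ & $\{c^*,\ b,\ g_1,\ g_3,\ \hat a_2\}$\\
\hline
\end{tabular}
\end{center}

\section{Correctness}

Since $c^*\in S$, it suffices to consider the disks that miss $c^*$.

\subsection{Case (i): all four kites are free}\label{sec:free}

Let $D\in\D$ have center $c$ and radius $r$. Suppose first that $c=(x,y)$ lies in a kite. The opposite quadrant contains some $u_i$, so by~\eqref{eq:tangent},
\[
 r\ge h_{D_i}(c)\ge1-\ip{c}{u_i}\ge1+\min(|x|,|y|).
\]
Since $|x|,|y|\le3$, the projection of $c$ to the nearer axis is within distance 1 of a point of $S$ in the same kite. That point belongs to $D$.

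Otherwise $\Pi(c^*,c)$ meets an outer edge of a kite at a point $p$. This edge joins some $g_k$ to one of the points $(\pm3,\pm3)$. The inequality $|pg_k|\le|p|-1$ is equivalent here to $2|p|+3\le2\ip{p}{g_k}$. The latter holds at both ends of the edge, and so, by convexity, at $p$. Hence
\[
 h_D(g_k)\le h_D(p)+|pg_k|\le(1-|p|)+(|p|-1)=0 .
\]

\subsection{Case (ii): $K_1$ is blocked and $T_2$ is free}

The point $\hat m_1$ pierces $\D_1$ by Corollary~\ref{cor:narrow}, and $s$ pierces $\D_3$ by Lemma~\ref{lem:corner}. By Lemma~\ref{lem:side}, a disk of $\D_2$ that misses $g_1$ must be upper, and so it contains $\hat a_1$.

\subsection{Case (iii): $K_4$ is blocked and $\theta_{12}\le140\dg$}

The points $\hat m_1$ and $\hat m_3$ pierce $\D_1$ and $\D_3$ by Corollary~\ref{cor:narrow}. By Lemma~\ref{lem:side}, a disk of $\D_2$ that misses $g_1$ must be lower, and so it contains $\hat a_4$.

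\subsection{Case (iv): $K_4$ is blocked and $\theta_{12}>140\dg$}

The kite $K_4$ lies in the cone of $u_1,u_2$, and its points $p$ satisfy $\ip{p}{u_1+u_2}\le3(\sin\theta_{12}+1+\cos\theta_{12})$. This bound is less than 2 when $\theta_{12}\ge150\dg$. Since $K_4$ is blocked, Corollary~\ref{cor:flat} gives $\theta_{12}<150\dg$. Also, $|u_1+u_2|<2\cos70\dg<4/5$, so the sector of radius $5/2$ between $u_1$ and $u_2$ is free. In particular, $b$ is visible.

We have $\ip{g_3}{u_2}=-2\sin\theta_{12}<-1$, so the lower disks of $\D_3$ contain $g_3$ by Lemma~\ref{lem:point}. The upper disks of $\D_3$ contain $g_3$ or $\hat a_2$, by the mirror image of Lemma~\ref{lem:side}(iii).

From $\theta_{13}\ge\theta_{23}$ and $\theta_{12}<150\dg$ we get $\theta_{13}>105\dg$. Thus
\[
 \ip{b}{u_2}=2\cos(\theta_{12}-20\dg)<-1\qquad\text{and}\qquad\ip{b}{u_3}=2\cos(\theta_{13}+20\dg)<-1 .
\]
By Lemma~\ref{lem:point}, $b$ pierces $\D_1$, as well as the disks of $\D_2$ with direction in $[-90\dg,-70\dg]$.

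Let $D$ be any other disk of $\D_2$, and suppose that it misses $g_1$. By Lemma~\ref{lem:side}(ii), its direction $u$ lies between $-70\dg$ and $0\dg$. By Lemma~\ref{lem:side}(i), the path from $c^*$ to its center runs through the free sector up to the point $z=\frac52u$, so $h_D(z)\le-3/2$. One of $g_1$ and $b$ makes an angle of at most $35\dg$ with $u$, and its squared distance from $z$ is at most
\[
 \tfrac{25}{4}+4-10\cos35\dg<\tfrac94 .
\]
The sector is convex, so that point belongs to $D$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}

Once the disks are sorted into three classes, an obstruction near $c^*$ restricts the classes enough that explicit points pierce them. Corollary~\ref{cor:narrow} also shows that the four points $c^*,\hat m_1,\hat m_2,\hat m_3$ suffice whenever all three angles $\theta_{ij}$ are at most $140\dg$. Four points are sometimes necessary, already in the plane (see~\cite{HarPeled21}). Our argument does not decide whether four always suffice in a simple polygon.

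\end{document}
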